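\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[headings]{fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand\p{\partial}
\newcommand\Ahat{\widehat A}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Yp{\mathscr Y^+}
\newcommand\Rp{\mathscr R^+}
\newcommand\eps{\varepsilon}

\title[Non-existence of conformally compact Einstein fillings]{A short proof of a non-existence theorem for conformally compact Einstein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gursky, Han and Stolz proved that if the boundary of a compact spin manifold $X$ of dimension $4k\ge 8$ carries a metric of positive Yamabe invariant, then infinitely many components of the space of such metrics contain no conformal infinity of a conformally compact Einstein metric on $X$. We give a short proof which needs no asymptotic analysis at infinity, no index theory on manifolds with boundary, and no $h$-cobordism techniques.
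\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact smooth manifold of dimension $n+1\ge 4$ with non-empty boundary $M$. Let $\rho$ be a defining function, that is, a smooth function on $X$ which is positive in the interior and vanishes exactly to first order on $M$. A metric $g_+$ on the interior is \emph{conformally compact} if $\bar g=\rho^2g_+$ is the restriction of a $C^2$ metric on $X$. The conformal class of $\bar g_{|M}$ does not depend on $\rho$, and is the \emph{conformal infinity} of $g_+$. A conformally compact metric with
\[
\Ric_{g_+}=-ng_+
\]
is called \emph{conformally compact Einstein}, or \emph{CCE}. The model is hyperbolic space, with the round sphere at infinity.

Which conformal classes on $M$ arise in this way? Graham and Lee \cite{GrL} showed that on the boundary of the disk all classes near the round one do. On the other hand, Gursky and Han \cite{GH} found infinitely many classes of positive Yamabe invariant on $S^7=\p D^8$ which do not. Gursky, Han and Stolz \cite{GHS} extended this to spin manifolds. We use their terminology.

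\begin{defn}
For a metric $h$ on $M$, the pair $(X,h)$ is \emph{fillable} if $[h]$ is the conformal infinity of some CCE metric on the interior of $X$.
\end{defn}

Write $\Yp(M)$ for the space of metrics on $M$ with positive Yamabe invariant. Equivalently, these are the metrics conformal to one of positive scalar curvature (\emph{psc}). The purpose of this note is to give a simpler proof of the main theorem of \cite{GHS}.

\begin{thm}[Gursky--Han--Stolz]\label{thm:main}
Suppose that $X$ is a compact spin manifold of dimension $4k\ge 8$ whose boundary $M$ satisfies $\Yp(M)\neq\emptyset$. Then infinitely many connected components of $\Yp(M)$ consist entirely of metrics $h$ for which $(X,h)$ is not fillable.
\end{thm}

The proof in \cite{GHS} is built on an invariant $I(X,h)$, the index of the Dirac operator with Atiyah--Patodi--Singer boundary conditions. Its deformation invariance and its gluing formula come from the spectral theory of the boundary operator and the index formula with $\eta$-invariant. Its vanishing for fillable pairs combines the compactification of Lee and Qing \cite{Lee,Qing}, the boundary regularity theorem of \cite{CDLS}, and the eigenvalue estimate of \cite{HMR}. Finally, the construction of metrics with $I\ne0$ depends, through a corollary in \cite{Ga}, on the methods of Smale's $h$-cobordism theorem.

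None of this is needed here, for three reasons.
\begin{itemize}
\item We cut the Einstein manifold off along a level set of $\rho$. By the Gauss equation this level set has mean curvature greater than $n$. One application of the maximum principle on the resulting compact domain, followed by a reparametrization of the collar, gives a psc metric on $X$ which is a product near $M$.
\item We compare boundary metrics in pairs instead of computing an invariant of each. If two members of a suitable sequence were fillable, we would obtain a psc metric on a \emph{closed} spin manifold with $\Ahat\neq0$.
\item In constructing the sequence we are free to change an auxiliary closed manifold by a cobordism. So its unwanted handles can be cut out, and need not be cancelled.
\end{itemize}
Apart from textbook material, the proof quotes two results, both of which are also used in \cite{GHS}: the vanishing theorem of Lichnerowicz (Theorem \ref{thm:Lich}), and the extension of psc metrics over handles of codimension at least three (Theorem \ref{thm:Gajer}). We do not reprove the finer results of \cite{GHS} on the values taken by $I$.

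Several ideas are taken from earlier work. The equation $\Delta u=(n+1)u$ and the subharmonic function $|\nabla u|^2-u^2$ are due to Lee \cite{Lee}, and the conformal factor $u^{-2}$ to Qing \cite{Qing}. Both work on the complete manifold and need the asymptotics of $u$. We replace the asymptotics by a computation at one boundary point, of a kind familiar from gradient estimates for Dirichlet eigenfunctions \cite{LY}. Hypersurfaces near infinity with mean curvature greater than $n$ were exploited by Witten and Yau \cite{WY}; see also \cite{CG}, and Wang's use of such mean curvature bounds in \cite{Wang1,Wang2}. Distinguishing psc metrics by the $\Ahat$-genus of a closed manifold goes back to Gromov--Lawson \cite{GL3} and Carr \cite{Carr}. The closest earlier argument is that of \cite{GH} for $S^7$, which also ends with a closed manifold. It reaches that point through the Yamabe problem with boundary (or \cite{Qing}), the regularity theorem of \cite{CDLS}, and a limiting argument for the first eigenvalues of a sequence of glued metrics.

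The note is organized as follows. In Section \ref{sec:obstruction} we derive the obstruction to fillability. In Section \ref{sec:examples} we state the existence result for psc metrics that we need and deduce Theorem \ref{thm:main}. That existence result is proved in Section \ref{sec:handles}.

\section{Defining the obstruction}\label{sec:obstruction}

In this section $X$ need not be spin, and $n\ge 3$ is arbitrary. A CCE metric remains one when the closed components of $X$ are discarded, so we assume throughout that $X$ has no closed components. All metrics other than $\bar g$ and $\bar g_{|M}$ are smooth. We write $R$ for scalar curvature, $\Delta=\operatorname{tr}\nabla^2$, and $\nu$ for the outward unit normal. The second fundamental form $A$ and the mean curvature $H=\operatorname{tr}A$ are normalized so that $H=n$ for the unit ball in $\mathbb R^{n+1}$.

The space $\Rp(M)$ of psc metrics is open in the convex set of all metrics. Hence two metrics in the same component of $\Rp(M)$ are joined by a smooth path of psc metrics; we call them \emph{isotopic}.

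\begin{defn}
A psc metric $h$ on the boundary of a compact manifold $W$ \emph{extends over $W$} if there is a psc metric on $W$ which has the form $dt^2+h$ in some collar of $\p W$.
\end{defn}

Such extensions can be glued along isometric boundary components, and the result is a smooth psc metric. Our aim is to show that a psc metric $h$ extends over $X$ whenever $(X,h)$ is fillable.

Part (a) of the first lemma is due to Gromov and Lawson \cite{GL2}. Part (b) is an easy relative of the deformation results for mean convex boundaries in \cite{GL1,BH}. A single formula proves both.

\begin{lem}[Collar Lemma]\label{lem:collar}
\leavevmode
\begin{itemize}
\item[(a)] If $h,h'\in\Rp(M)$ are isotopic, then $h\amalg h'$ extends over $M\times[0,1]$.
\item[(b)] Let $g$ be a psc metric on $X$ such that $H>0$ on $M$ and $h=g_{|M}$ is psc. Then $h$ extends over $X$.
\end{itemize}
\end{lem}

\begin{proof}
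The slices of a metric $g=dt^2+h_t$ have second fundamental form $A=\frac12\p_th_t$, and
\[
R_g=R_{h_t}-2\p_tH-H^2-|A|^2 .
\]
Passing to $g_\varphi=ds^2+h_{\varphi(s)}$ multiplies $A$ and $H$ by $\varphi'$. Therefore
\begin{equation}\label{eq:collar}
R_{g_\varphi}=\big(1-(\varphi')^2\big)R_{h_t}+(\varphi')^2R_g-2\varphi''H ,
\end{equation}
where $R_{h_t}$, $R_g$ and $H$ are evaluated at $t=\varphi(s)$.

(a) Let $h_t$, $0\le t\le1$, be a smooth psc path from $h$ to $h'$. Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $\varphi(s)=\chi(s/L)$ on $[0,L]$, formula \eqref{eq:collar} gives $R_{g_\varphi}=R_{h_t}+O(L^{-2})$, which is positive for large $L$.

(b) Write $g=dt^2+h_t$ on $M\times[-\delta,0]$, where $-t$ is the distance to $M$. Take $\delta$ so small that $R_{h_t}>0$ and $H>0$ on every slice. Let $\varphi\colon[-\delta,\delta]\to[-\delta,0]$ be smooth and concave, with $\varphi(s)=s$ near $-\delta$ and $\varphi=0$ near $\delta$. Then $0\le\varphi'\le1$ and $\varphi''\le0$, so \eqref{eq:collar} is positive. The metric $g_\varphi$ equals $g$ near $s=-\delta$ and $ds^2+h$ near $s=\delta$. Substituting it for the original collar gives the extension.
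\end{proof}

The next lemma contains all the analysis we need.

\begin{lem}[Conformal Lemma]\label{lem:conformal}
Let $(\Omega,g)$ be a compact Riemannian manifold of dimension $n+1$ without closed components. Suppose that $\Ric_g\ge-ng$, and that $H>n$ on $\p\Omega$. Then some conformal metric $\tilde g$, equal to $g$ along $\p\Omega$, has positive scalar curvature and positive boundary mean curvature.
\end{lem}

\begin{proof}
Let $u\in C^\infty(\Omega)$ solve the coercive Dirichlet problem
\[
\Delta u=(n+1)u\quad\text{in }\Omega,\qquad u=1\quad\text{on }\p\Omega,
\]
and put $w=|\nabla u|^2-u^2$. By Bochner's formula,
\[
\tfrac12\Delta w=\Big(|\nabla^2u|^2-\frac{(\Delta u)^2}{n+1}\Big)+(\Ric_g+ng)(\nabla u,\nabla u)\ge0 .
\]
So $w$ attains its maximum at some $p\in\p\Omega$. Along the boundary, $\nabla u=u_\nu\nu$ and $n+1=\Delta u=\nabla^2u(\nu,\nu)+Hu_\nu$. Hence at $p$
\[
0\le\tfrac12\p_\nu w=u_\nu\big(\nabla^2u(\nu,\nu)-1\big)=u_\nu(n-Hu_\nu).
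\]
This forces $0\le u_\nu(p)\le n/H(p)<1$, so $w(p)=u_\nu(p)^2-1<0$. Thus $|\nabla u|^2<u^2$ on all of $\Omega$. In particular $u$ has no zeros, so $u>0$, and $u_\nu<1$ on $\p\Omega$. The metric $\tilde g=u^{-2}g$ now satisfies
\begin{align*}
R_{\tilde g}&=u^2R_g+2nu\Delta u-n(n+1)|\nabla u|^2\ge n(n+1)\big(u^2-|\nabla u|^2\big)>0,\\
H_{\tilde g}&=H-nu_\nu>0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:extend}
If $h\in\Rp(M)$ and $(X,h)$ is fillable, then $h$ extends over $X$.
\end{prop}

\begin{proof}
Let $g_+$ be a CCE metric with conformal infinity $[h]$, and let $\bar g=\rho^2g_+$. In the space of $C^2$ metrics on $M$, choose a convex open neighborhood $\mathscr U$ of $h$ consisting of psc metrics. We have $\bar g_{|M}=f^2h$ with $0<f\in C^2(M)$. After multiplying $\rho$ by a smooth positive function whose restriction to $M$ is $C^2$-close to $1/f$, we may assume that $\bar g_{|M}\in\mathscr U$.

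Choose a collar $M\times[0,\eps_0)$ in which $\rho$ is the second coordinate. For small $\eps>0$, the smooth metric $h_\eps$ induced by $\bar g$ on $M\times\{\eps\}$ also lies in $\mathscr U$. The boundary of $\Omega=\{\rho\ge\eps\}$ inherits from $g_+$ the metric $\eps^{-2}h_\eps$, which is therefore psc and isotopic to $h$.

The mean curvature of $\p\Omega$ with respect to $g_+$ is $H=n|d\rho|_{\bar g}+\eps H_{\bar g}$. Since $H_{\bar g}$ stays bounded, $H>0$ for small $\eps$. The Gauss equation for $g_+$, the Einstein condition, and $|A|^2\ge H^2/n$ give
\[
0<R_{\p\Omega}=R_{g_+}-2\Ric_{g_+}(\nu,\nu)+H^2-|A|^2\le\frac{n-1}{n}\,(H^2-n^2).
\]
Hence $H>n$. By Lemma \ref{lem:conformal} and Lemma \ref{lem:collar}(b), the metric $\eps^{-2}h_\eps$ extends over $\Omega$. By Lemma \ref{lem:collar}(a), $h\amalg\eps^{-2}h_\eps$ extends over the remaining cylinder $M\times[0,\eps]$. Gluing the two proves the proposition.
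\end{proof}

To pass from $\Rp(M)$ to $\Yp(M)$ we use a standard observation.

\begin{lem}\label{lem:components}
Two psc metrics in the same connected component of $\Yp(M)$ are isotopic.
\end{lem}

\begin{proof}
For $h\in\Yp(M)$, the psc metrics in $[h]$ are the metrics $v^{4/(n-2)}h$ with $v>0$ and $-\frac{4(n-1)}{n-2}\Delta_hv+R_hv>0$. These conditions are convex in $v$, so all such metrics lie in one component $c(h)$ of $\Rp(M)$. Fix one such $v$. Then $v^{4/(n-2)}h'$ is psc for all $h'$ in a convex neighborhood of $h$, and so $c(h')=c(h)$ there. Being locally constant, $c$ is constant on each component of $\Yp(M)$.
\end{proof}

\begin{cor}\label{cor:obstruction}
Let $h\in\Rp(M)$. If the component of $h$ in $\Yp(M)$ contains a metric $h'$ with $(X,h')$ fillable, then $h$ extends over $X$.
\end{cor}

\begin{proof}
The conformal class of $h'$ is a connected subset of $\Yp(M)$, so we may take $h'$ to be psc. Then $h'$ extends over $X$ by Proposition \ref{prop:extend}, and it is isotopic to $h$ by Lemma \ref{lem:components}. Now attach the cylinder of Lemma \ref{lem:collar}(a).
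\end{proof}

\section{Examples of non-fillable pairs $(X,h)$}\label{sec:examples}

Index theory enters only through the following classical result.

\begin{thm}[Lichnerowicz \cite{Lich}; see also \cite{LM}]\label{thm:Lich}
A closed spin manifold $Z$ of dimension $4k$ which carries a psc metric has $\Ahat(Z)=0$.
\end{thm}

Recall that the $\Ahat$-genus is an oriented cobordism invariant, additive under connected sums and multiplicative under products. A smooth quartic surface $K\subset\mathbb{CP}^3$ is a connected spin $4$-manifold with $\Ahat(K)=2$. Thus $\Ahat(K^k)=2^k$.

The next proposition supplies new psc metrics on $M$. It is proved in Section \ref{sec:handles}. Connected sums are taken in the interior, and in one fixed component if the manifold is disconnected.

\begin{prop}\label{prop:step}
Every closed connected spin manifold of dimension $n+1\ge6$ is spin cobordant to a closed connected manifold $Y$ with the following property. For every non-empty closed oriented $n$-manifold $M$ and every $h\in\Rp(M)$, there is an $h'\in\Rp(M)$ such that $h\amalg h'$ extends over $(M\times[0,1])\#Y$. Here $h$ is placed on $M\times\{0\}$ and $h'$ on $M\times\{1\}$.
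\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:step} to $K^k$, obtaining $Y$ with $\Ahat(Y)=2^k$. Since $\Yp(M)\neq\emptyset$, there is a psc metric $h_0$ on $M$. Choose $h_1,h_2,\dots$ inductively so that $h_j\amalg h_{j+1}$ extends over $(M\times[0,1])\#Y$. Stacking these cobordisms shows that for $i<j$ the metric $h_i\amalg h_j$ extends over
\[
W_{ij}=(M\times[0,1])\#(j-i)Y,
\]
where $\ell Y$ denotes the connected sum of $\ell$ copies of $Y$.

Let $DX$ be the double of $X$. Both $M\times S^1$ and $DX$ are spin, and both are oriented boundaries. So the closed spin manifolds
\[
Z_1=(M\times S^1)\#(j-i)Y\qquad\text{and}\qquad Z_2=DX\#(j-i)Y
\]
have $\Ahat$-genus $(j-i)2^k\ne0$. By Theorem \ref{thm:Lich}, neither carries a psc metric.

If $h_i$ and $h_j$ were isotopic, we could join the two ends of $W_{ij}$ by the cylinder of Lemma \ref{lem:collar}(a) and get a psc metric on $Z_1$. By Lemma \ref{lem:components}, the metrics $h_0,h_1,\dots$ therefore lie in distinct components of $\Yp(M)$.

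If $h_i$ and $h_j$ both extended over $X$, we could cap each end of $W_{ij}$ with a copy of $X$ and get a psc metric on $Z_2$. So at most one of $h_0,h_1,\dots$ extends over $X$. By Corollary \ref{cor:obstruction}, at most one of these infinitely many components contains a metric $h$ with $(X,h)$ fillable.
\end{proof}

We note two variants of the argument. The first recovers the other non-existence statement of \cite{GHS}, in which $h$ is fixed and $X$ varies.

\begin{ex}
Let $X$ be spin of dimension $4k\ge4$, let $h\in\Yp(M)$, and put $X_j=X\#jK^k$ for $j\ge 0$. Then $(X_j,h)$ is fillable for at most one $j$. Indeed, we may take $h$ to be psc. If $(X_i,h)$ and $(X_j,h)$ are fillable, Proposition \ref{prop:extend} gives a psc metric on $X_j\cup_M(-X_i)$. This closed spin manifold has $\Ahat$-genus $(j-i)2^k$, so $i=j$.
\end{ex}

\begin{ex}
Let $X$ be spin of dimension $8\ell+1$ or $8\ell+2$, $\ell\ge1$, with $\Yp(M)\ne\emptyset$. In these dimensions Hitchin's spin cobordism invariant $\alpha\in\mathbb Z/2$ vanishes on closed psc manifolds, and is non-zero on certain homotopy spheres \cite{Hitchin}. Apply Proposition \ref{prop:step} to such a sphere, and define $h_0,h_1$ as above. Since $\alpha(DX\#Y)\ne0$, they cannot both extend over $X$. Hence at least one component of $\Yp(M)$ contains no $h$ with $(X,h)$ fillable.
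\end{ex}

\section{Positive scalar curvature metrics on $(M\times[0,1])\#Y$}\label{sec:handles}

It remains to prove Proposition \ref{prop:step}. Put $m=n+1$. We use Gajer's form of the Gromov--Lawson surgery construction \cite{GL2}. A detailed proof, which corrects an error in the original one, was given by Walsh \cite[Theorem 1.2 of the arXiv version]{Walsh}.

\begin{thm}[Gajer \cite{Ga}]\label{thm:Gajer}
Let $h$ be a psc metric on a closed $(m-1)$-manifold $M$. Let $W$ be obtained from $M\times[0,1]$ by successively attaching handles of index at most $m-3$, away from $M\times\{0\}$. Then $W$ has a psc metric which is a product near $\p W$ and induces $h$ on $M\times\{0\}$.
\end{thm}

(A $0$-handle is a disjoint disk. For it, apply Lemma \ref{lem:collar}(b) to a small spherical cap.)

We therefore look for a manifold $Y$ which, apart from one top handle, has no handles of index greater than $m-3$. It is easier to work upside down. The device used below is classical; in dimension four it is the familiar exchange of a $1$-handle for a $2$-handle by surgery \cite[Section 5.4]{GS}. For the elementary facts about handles, see \cite[Chapters VI and VII]{Kos}.

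\begin{lem}[Trading Lemma]\label{lem:trade}
Every closed connected spin manifold of dimension $m\ge6$ is spin cobordant to a manifold having a handle decomposition with exactly one $0$-handle and no handles of index $1$ or $2$.
\end{lem}

\begin{proof}
Since the manifold is connected, it has a handle decomposition with exactly one $0$-handle. We show how to lower the total number of $1$- and $2$-handles if it is positive.

By general position, attach the handles in order of increasing index. The first handle after the $0$-handle then has index $i\in\{1,2\}$. Its attaching sphere is a pair of points or a circle in $S^{m-1}$, and is unknotted because $m-1\ge4$. So the union $U$ of these two handles is the disk bundle of a vector bundle of rank $m-i\ge 3$ over $S^i$. The spin condition gives $w_1=w_2=0$ for this bundle, so it is trivial:
\[
U\cong S^i\times D^{m-i}.
\]
We can choose the trivialization so that the spin structure of $U$ extends over $D^{i+1}\times D^{m-i}$. For $i=2$ this is automatic, as the spin structure is unique. For $i=1$, twisting by a generator of $\pi_1SO(m-1)$ interchanges the two spin structures.

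Now replace $U$ by
\[
U'=D^{i+1}\times S^{m-i-1},
\]
which has the same boundary, and attach the remaining handles as before. This is a surgery whose trace is a spin cobordism. The piece $U'$ consists of one $0$-handle and one handle of index $m-i-1\ge3$. So the new manifold again has exactly one $0$-handle, and has one fewer handle of index $1$ or $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $Y$ be given by Lemma \ref{lem:trade}; having only one $0$-handle, it is connected. In the dual decomposition $Y$ has exactly one $m$-handle, and all other handles have index at most $m-3$. Thus $Y_0=Y\setminus\mathring D^m$ is built from handles of index at most $m-3$.

Join $\p Y_0$ to $M\times\{1\}$ by a $1$-handle, compatibly with the orientations. The result $W$ is the boundary connected sum of $M\times[0,1]$ and $Y_0$, and it satisfies the hypothesis of Theorem \ref{thm:Gajer}. Now $Y_0\cong D^m\#Y$, and a boundary connected sum with $D^m$ does not change a manifold. Hence
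\[
W\cong(M\times[0,1])\#Y
\]
by a diffeomorphism which is the identity near $M\times\{0\}$. Transport the metric of Theorem \ref{thm:Gajer} by this diffeomorphism, and let $h'$ be the metric it induces on $M\times\{1\}$. Since $dt^2+h'$ is psc, so is $h'$, and $h\amalg h'$ extends as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023; arXiv:2012.09127.

\bibitem{CG} M. Cai and G. J. Galloway, \emph{Boundaries of zero scalar curvature in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. \textbf{3} (1999), 1769--1783.

\bibitem{Carr} R. Carr, \emph{Construction of manifolds of positive scalar curvature}, Trans. Amer. Math. Soc. \textbf{307} (1988), 63--74.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, \emph{Boundary regularity of conformally compact Einstein metrics}, J. Differential Geom. \textbf{69} (2005), 111--136.

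\bibitem{Ga} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987), 179--191.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GrL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GL1} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{GL2} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{GL3} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58} (1983), 83--196.

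\bibitem{GH} M. J. Gursky and Q. Han, \emph{Non-existence of Poincar\'e--Einstein manifolds with prescribed conformal infinity}, Geom. Funct. Anal. \textbf{27} (2017), 863--879; preprint version arXiv:1702.00294.

\bibitem{GHS} M. J. Gursky, Q. Han and S. Stolz, \emph{An invariant related to the existence of conformally compact Einstein fillings}, Trans. Amer. Math. Soc. \textbf{374} (2021), doi:10.1090/tran/8308.

\bibitem{HMR} O. Hijazi, S. Montiel and A. Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.

\bibitem{Hitchin} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. \textbf{14} (1974), 1--55.

\bibitem{Kos} A. A. Kosinski, \emph{Differential Manifolds}, Academic Press, 1993.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton Univ. Press, 1989.

\bibitem{Lee} J. M. Lee, \emph{The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. \textbf{3} (1995), 253--271.

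\bibitem{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36} (1980), 205--239.

\bibitem{Lich} A. Lichnerowicz, \emph{Spineurs harmoniques}, C. R. Acad. Sci. Paris \textbf{257} (1963), 7--9.

\bibitem{Qing} J. Qing, \emph{On the rigidity for conformally compact Einstein manifolds}, Int. Math. Res. Not. (2003), no.~21, 1141--1153.

\bibitem{Walsh} M. Walsh, \emph{Metrics of positive scalar curvature and generalised Morse functions, Part I}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~983; arXiv:0811.1245.

\bibitem{Wang1} X. Wang, \emph{A new proof of Lee's theorem on the spectrum of conformally compact Einstein manifolds}, Comm. Anal. Geom. \textbf{10} (2002), 647--651.

\bibitem{Wang2} X. Wang, \emph{On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below}, arXiv:1908.03069.

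\bibitem{WY} E. Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. \textbf{3} (1999), 1635--1655.

\end{thebibliography}

\end{document}
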